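# Steady-state $G/G/n$ queue with dependent service times: a Kingman bound uniform in $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the FCFS queue with $n$ servers whose service times form a dependent stationary sequence. Under mixing conditions and a finite $2+\varepsilon$ moment, we show that the mean steady-state queue length is at most $C/(1-\rho)$, where $C$ depends on neither $n$ nor the traffic intensity $\rho$. The arrival process may be coupled with the service times in any way. With three moments the constant is explicit. Bounds of this form were previously known only for i.i.d. service times. We also show that no such bound can be stated in terms of the marginal law and the autocorrelations of the service times.

The proof does not represent the servers as renewal processes. It writes the troublesome term of Kingman's workload identity as a positive definite quadratic form in the service start times, plus a noise term that this form controls.

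## 1. Introduction

Kingman [12] proved that the mean queue length in the $GI/GI/1$ queue is at most a constant times $(1-\rho)^{-1}$. For many servers one wants a constant that does not depend on their number $n$. The classical multi-server bounds [3, 13] carry an extra term of order $n$. That term dominates when $n(1-\rho)$ is large, and in particular in the Halfin–Whitt regime [9], where $1-\rho$ is of order $n^{-1/2}$.

For i.i.d. input this obstacle has been removed. Gamarnik and Goldberg [6] proved that the steady-state queue length, divided by $n^{1/2}$, is tight in the Halfin–Whitt regime. Their result was later extended to heavy tails [7] and used to establish convergence of the stationary laws [1]. Li and Goldberg [14] obtained a bound $C/(1-\rho)$ for all $n$ and $\rho$ under a $2+\varepsilon$ service moment, with a constant of order $10^{21}$. Hong [10] obtained a small constant when the mean residual service time is bounded.

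The bounds of [6, 7, 10, 14] share one device. Service times are attached to servers rather than to jobs, and the servers are kept busy, so that departures become a sum of $n$ independent renewal processes. This is legitimate only for i.i.d. service times. When successive jobs are dependent, the state of the system decides which server receives which job, and the servers are neither renewal nor independent.

Dependence among service times is known to affect large service systems. Pang and Whitt [16, 17] quantified its effect through infinite-server limits. Stability [15] and heavy-traffic limits with $n$ fixed [11] are classical. To our knowledge, no steady-state bound uniform in $n$ was available.

In this paper we prove the bound $C/(1-\rho)$ for mixing service times, under the moment assumption of [6, 14]. The result contains the tightness theorem of [6] and the order of the bound on the mean in [14]. It covers Markov-modulated and autoregressive service times, and service times that depend on the arrivals. It concerns only the mean, and the constant is not sharp.

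We borrow three standard tools: the workload identity of Kingman [13] and Brumelle [3], the reduction to deterministic arrivals (see, e.g., [5]), and Gordin's martingale decomposition [8]. The new step concerns the residual work that a job sees on the other servers when it enters service. We bound it from below by a Fourier argument, which uses only the fact that a job's start time is determined by the earlier jobs.

Section 2 states the results. Section 3 proves the basic upper bound, and Section 4 gives the counterexample. Section 5 derives the explicit constant. Sections 6 and 7 complete the proofs of the two main theorems, and Section 8 concludes. The Appendix proves two technical lemmas.

## 2. Main results

Let $\{(U_j,S_j),\,j\in\mathbb Z\}$ be stationary, with $U_j\ge0$, $S_j>0$ and $\mathbb E U_j=\mathbb E S_j=1$. Fix $n\ge1$ and $\rho\in(0,1)$, and let $\lambda=n\rho$. Job $j$ arrives at time $A_j$ and has service time $S_j$, where $A_{j+1}-A_j=U_j/\lambda$. If job 1 finds the system empty, the FCFS start times are

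$$
T_j=\max\bigl(A_j,\ \text{the $n$th largest of }\{T_i+S_i:1\le i<j\}\bigr),\tag{1}
$$

with $T_j=A_j$ for $j\le n$. The waiting times $W_j=T_j-A_j$ increase stochastically to the waiting time in the minimal stationary regime [15]. Let $L$ be the time-stationary number of waiting jobs in that regime. By Little's formula [2], $\mathbb E L=\lambda\sup_j\mathbb E W_j$.

Let $G$ be the law of $S=S_0$, and let $\sigma^2=\mathbb E S^2\ge1$ and $\gamma=\mathbb E S^3$. Let $\mathcal F_j$ be generated by $\{S_i,\,i\le j\}$, and let $P_m$ be the conditional law of $S_m$ given $\mathcal F_0$. We measure dependence by

$$
\chi=\sum_{m\ge1}\Bigl(\mathbb E\Bigl[(1+S_0)\int\Bigl(\frac{dP_m}{dG}-1\Bigr)^2dG\Bigr]\Bigr)^{1/2},
\qquad
\beta_m=\mathbb E\sup_{E}|P_m(E)-G(E)| .
$$

We set $\chi=\infty$ unless every $P_m$ is a.s. absolutely continuous with respect to $G$. The coefficient $\beta_m$ is at most the usual coefficient of absolute regularity.

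The arrivals enter only through the mean waiting time in a single-server queue with constant service times,

$$
M(\rho)=\mathbb E\sup_{k\ge0}\sum_{i=1}^k\Bigl(\frac{2\rho}{1+\rho}-U_{-i}\Bigr).
$$

Let $\sigma_A^2=\mathbb E U_0^2$ and $\chi_A=\sum_{m\ge1}\|\mathbb E[U_m-1\mid U_i,\,i\le0]\|_2$, so that $\chi_A=0$ for renewal arrivals. Lemma 1 below gives

$$
M(\rho)\le\frac{(\sigma_A+\chi_A)^2}{1-\rho}.\tag{2}
$$

### 2.1. Statements

**Theorem 1.** *Suppose that $\mathbb E S^p<\infty$ for some $p>2$ and that $\chi<\infty$. There is a constant $C$, depending only on $p$, $\mathbb E S^p$ and $\chi$, such that for all $n\ge1$ and $\rho<1$,*

$$
\mathbb E L\le M(\rho)+\frac{C}{1-\rho}.\tag{3}
$$

*If $\gamma<\infty$, one may take $C=24\gamma(1+\chi)^2$.*

No smoothness of $G$ is required, and nothing is assumed about the joint law of the two sequences beyond stationarity. For i.i.d. service times $\chi=0$. The series for $\chi$ converges geometrically in two standard models.

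- The $S_j$ are conditionally independent given a finite, irreducible, aperiodic Markov chain, and the law of $S_j$ depends only on the $j$th state. The inner integral is then bounded through the $\chi^2$-distance of the chain from equilibrium.
- The sequence $\log S_j$ is a stationary Gaussian autoregression of order one.

The condition $\chi<\infty$ excludes singular dependence, such as exact repetition of a continuously distributed service time. Our second theorem allows it. Write $\hat g(\omega)=\mathbb E e^{i\omega S}$.

**Theorem 2.** *Suppose that $\mathbb E S^p<\infty$ and $\beta_m=O(m^{-b})$, where $b,p>0$ and $2/b+7/p<1$. Suppose also that either $\limsup_{|\omega|\to\infty}|\hat g(\omega)|<1$, or $G$ is supported on $h\mathbb Z$ for some $h>0$. Then (3) holds for all $n\ge1$ and $\rho<1$, with $C$ depending only on the law of $\{S_j\}$.*

The first alternative holds whenever $G$ has an absolutely continuous component. Combining (2) and (3) gives the following.

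**Corollary 1.** *Suppose that the assumptions of Theorem 1 or Theorem 2 hold, and that $\sigma_A+\chi_A<\infty$. Then $(1-\rho)\mathbb E L$ is bounded over all $n$ and $\rho$. In particular, if $\rho=1-Bn^{-1/2}$ with $B>0$, then $\{n^{-1/2}L\}$ is tight.*

The order $(1-\rho)^{-1}$ is attained by the $M/M/n$ queue. For a single server, the long-run variance of the input governs the delay in heavy traffic. Our last result explains why we measure dependence through the whole conditional law instead.

**Theorem 3.** *Let $\rho=0.9$ and $U_j\equiv1$. For each $n\ge7$ there is a stationary sequence $\{S_j\}$, with a fixed marginal law on $\{1/2,1,3/2\}$ and with $\mathbb E[S_j\mid\mathcal F_{j-1}]=1$, for which $\mathbb E L\ge(0.08n-0.5)/50$.*

These service times are uncorrelated, yet the mean queue length is of order $n$ at a fixed load.

## 3. Upper bound

In this section we reduce the problem to deterministic arrivals and prove the inequality behind Theorems 1 and 2.

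### 3.1. Preliminaries

Let $X_j$ be a stationary, adapted, square-integrable sequence. Suppose that its *corrector* $\vartheta_j=\sum_{m\ge1}\mathbb E[X_{j+m}-\mathbb E X_0\mid\mathcal F_j]$ converges in $L^2$. Then

$$
X_j-\mathbb E X_0=D_j+\vartheta_{j-1}-\vartheta_j,\qquad \mathbb E[D_j\mid\mathcal F_{j-1}]=0,\qquad \|D_j\|_2\le\|X_0-\mathbb E X_0\|_2+\|\vartheta_0\|_2 .\tag{4}
$$

If each $F_j\in L^2$ is $\mathcal F_{j-1}$-measurable and $F_1=0$, summation by parts gives

$$
\mathbb E\sum_{j=1}^N(X_j-\mathbb E X_0)F_j=\mathbb E\sum_{j=1}^N\vartheta_j(F_{j+1}-F_j)-\mathbb E\,\vartheta_NF_{N+1}.\tag{5}
$$

The following version of Kingman's bound holds for any stationary filtration. It is proved in the Appendix.

**Lemma 1.** *If $\mathbb E X_0=-m<0$, $Y_1=0$ and $Y_{j+1}=(Y_j+X_j)^+$, then*

$$\sup_j\mathbb E Y_j\le\frac{\|X_0\|_2^2+2\|\vartheta_0\|_2\|X_0\|_2}{2m}.$$

Taking $X_j=2\rho/(1+\rho)-U_j$ proves (2).

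We now remove the arrival process. Let $\rho'=(1+\rho)/2$ and $d'=1/(n\rho')$. Fix $j$, and set

$$\xi_j=\max_{1\le i\le j}\bigl((j-i)d'-(A_j-A_i)\bigr).$$

Then $A_i\le A_j+\xi_j-(j-i)d'$ for all $i\le j$. Recursion (1) is monotone in the arrival times and commutes with shifts. Hence $W_j\le\xi_j+W_j'$, where $W'_j$ is the waiting time with the same service times and equally spaced arrivals at load $\rho'$. Moreover, $\lambda\mathbb E\xi_j\le M(\rho)$.

It therefore suffices to show that, for equally spaced arrivals and $1/2\le\rho<1$,

$$
n\sup_j\mathbb E W_j\le\frac{C}{2(1-\rho)}.\tag{6}
$$

### 3.2. The queue with deterministic arrivals

For the rest of this section and in Sections 5–7, we assume $1/2\le\rho<1$ and write

$$d=1/\lambda,\qquad A_j=(j-1)d,\qquad \delta=n-\lambda .$$

Note that $1<nd\le2$. The symbol $\vartheta_j$ denotes the corrector of $S_j$. We admit only jobs $1,\dots,N$, and set $H=Nd$. Terms $o(N)$ refer to $N\to\infty$ with $n$, $\rho$ and the service law fixed.

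Let $V(t)$ be the total unfinished work, and let $V_j=V(A_j-)$ and $V^*=\sup_tV(t)$. Both $T_j$ and $V_j$ are $\mathcal F_{j-1}$-measurable, and

$$
0\le\Delta_j:=T_{j+1}-T_j\le S_j\vee2,\qquad W_{j+1}\ge W_j-d,\qquad |V_{j+1}-V_j|\le S_j\vee2 .\tag{7}
$$

When a server is idle, at most $n-1$ jobs are present. When none is idle, work drains at rate $n$. So if $l$ is the last job to arrive by time $t$, then

$$
V(t)\le n\max_{i\le l}S_i+\max_{k\le l}\sum_{i=k}^{l-1}(S_i-nd).\tag{8}
$$

For any stationary square-integrable sequence, the maximum of $N$ terms is $o(N^{1/2})$ in $L^2$. Thus (4), (8) and Doob's inequality give

$$
\|V^*\|_2\le4(\sigma+\|\vartheta_0\|_2)N^{1/2}+o(N^{1/2}).\tag{9}
$$

Our estimates concern $\sum_jS_jW_j$. The next lemma, proved in the Appendix, removes the weights.

**Lemma 2.** $\displaystyle\ \sup_j\mathbb E W_j\le2\limsup_{N\to\infty}\frac1N\,\mathbb E\sum_{j=1}^NS_jW_j+\frac4n\bigl(\sigma^2+2\sigma\|\vartheta_0\|_2\bigr).$

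### 3.3. The basic inequality

Define $r(x)=\mathbb E(S-|x|)^+$, so that $r(0)=1$ and $\int_{\mathbb R}r=\sigma^2$. Define

$$
\psi(x,s)=\bigl((s-x)^+-s\,r(x)\bigr)1_{\{x\ge0\}},\qquad \Psi(t)=\sum_{j=1}^N\psi(t-T_j,S_j).
$$

These functions are continuous, because $\psi(0,s)=0$. Let

$$
\nu=\sum_{j=1}^NS_j\delta_{T_j},\qquad \mu=\nu-\lambda1_{[0,H]}(t)\,dt,\qquad \mathcal E(\mu)=\iint r(t-u)\,\mu(dt)\mu(du).
$$

Here $\delta_t$ is a unit mass at $t$. The measure $\nu$ records the work entering service.

**Proposition 1.** *If $\sigma<\infty$ and the corrector converges in $L^2$, then*

$$
\delta\,\mathbb E\sum_{j=1}^NS_jW_j+\tfrac12\mathbb E\,\mathcal E(\mu)+\mathbb E\int\Psi\,d\mu\le\Bigl(\frac{\sigma^2}2+\sqrt5\,\sigma\|\vartheta_0\|_2\Bigr)N+o(N).
$$

*Proof.* Let $R_j=\sum_{i<j}(T_i+S_i-T_j)^+$ be the residual work that job $j$ sees on entering service. All servers work on earlier jobs during $[A_j,T_j)$, so $V_j=nW_j+R_j$. Also, $V(t)\ge V_j$ on $[A_{j-1},A_j)$, and therefore

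$$
d\sum_jV_j\le\int V(t)\,dt=\sum_j\bigl(S_jW_j+S_j^2/2\bigr).
$$

Combining these two facts gives

$$
\delta\sum_jS_jW_j\le\sum_j(S_j-1)V_j+\frac\lambda2\sum_jS_j^2-\sum_jS_jR_j.\tag{10}
$$

By (5), (7) and (9), the first sum on the right has mean at most $\sqrt5\,\sigma\|\vartheta_0\|_2N+o(N)$.

For $i<j$ we have $(T_i+S_i-T_j)^+=S_ir(T_j-T_i)+\psi(T_j-T_i,S_i)$. For $i\ge j$ the $\psi$ term vanishes. Hence

$$
\begin{aligned}
\sum_jS_jR_j+\frac12\sum_jS_j^2&=\tfrac12\mathcal E(\nu)+\int\Psi\,d\nu\\
&=\tfrac12\mathcal E(\mu)+\int\Psi\,d\mu-\frac{\lambda^2}2\mathcal E(1_{[0,H]})+\lambda\int_0^H(r*\nu+\Psi)\,dt .
\end{aligned}
$$

Here $\lambda^2\mathcal E(1_{[0,H]})\le\lambda N\sigma^2$.

Job $j$ contributes a nonnegative function to $r*\nu+\Psi$. This function equals $S_jr(t-T_j)$ for $t<T_j$, and $(T_j+S_j-t)^+$ for $t\ge T_j$. Its integral over $\mathbb R$ is $(S_j\sigma^2+S_j^2)/2$, which has mean $\sigma^2$.

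Since $0\le T_j-A_j\le V^*$, (9) shows that the part of this integral outside $[0,H]$ tends to zero in probability, uniformly over $\varepsilon N\le j\le(1-\varepsilon)N$ for each $\varepsilon>0$. By uniform integrability, $\mathbb E\int_0^H(r*\nu+\Psi)\,dt=N\sigma^2+o(N)$. Thus

$$
\mathbb E\sum_jS_jR_j\ge\tfrac12\mathbb E\,\mathcal E(\mu)+\mathbb E\int\Psi\,d\mu+\frac{(\lambda-1)N\sigma^2}2-o(N).
$$

We substitute this into (10). The terms of order $\lambda N$ cancel, which proves the proposition. $\square$

### 3.4. Fourier representation

Hats denote Fourier transforms with kernel $e^{i\omega t}$. Let

$$
\varphi(\omega)=\mathbb E(1-\cos\omega S),\qquad f_\omega(s)=e^{i\omega s}-1-s(\hat g(\omega)-1),\qquad \eta(\omega)=\sum_{j=1}^Ne^{i\omega T_j}f_\omega(S_j).
$$

Note that $\mathbb E f_\omega(S)=0$, and that $\varphi>0$ outside a discrete set. Direct integration gives $\hat r=2\varphi/\omega^2$ and $\hat\Psi=-\eta/\omega^2$. Both transforms are integrable, so

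$$
\mathcal E(\mu)=\frac1\pi\int\frac{\varphi|\hat\mu|^2}{\omega^2}\,d\omega\ge0,\qquad
\Bigl|\int\Psi\,d\mu\Bigr|\le\frac1{2\pi}\int\frac{|\eta||\hat\mu|}{\omega^2}\,d\omega .\tag{11}
$$

Let $w_0=1/(\varphi\omega^2)$. Using $|\eta||\hat\mu|\le\varphi|\hat\mu|^2+|\eta|^2/(4\varphi)$ in Proposition 1, we obtain

$$
\delta\,\mathbb E\sum_jS_jW_j\le\Bigl(\frac{\sigma^2}2+\sqrt5\,\sigma\|\vartheta_0\|_2\Bigr)N+\frac1{8\pi}\mathbb E\int|\eta|^2w_0\,d\omega+o(N).\tag{12}
$$

The weight $w_0$ blows up where $G$ is nearly lattice, but the noise is small at exactly those frequencies. Indeed,

$$f_\omega(S)=(e^{i\omega S}-\hat g)+(1-\hat g)(S-1),\qquad (1-|\hat g|^2)+|1-\hat g|^2=2\varphi .$$

The triangle and Cauchy–Schwarz inequalities therefore give

$$
\|f_\omega(S)\|_2^2\le2\sigma^2\varphi(\omega),\qquad |1-\hat g(\omega)|^2\le2\varphi(\omega).\tag{13}
$$

For small $\omega$ we use another bound. Let $u_\omega(s)=e^{i\omega s}-1-i\omega s$. Then $f_\omega(s)=u_\omega(s)-s\,\mathbb E u_\omega(S)$, and so

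$$
\|f_\omega(S)\|_2^2\le2\,\mathbb E|u_\omega(S)|^2+\frac{\sigma^6\omega^4}2,\qquad |u_\omega(s)|\le\min\Bigl(\frac{\omega^2s^2}2,\,2|\omega|s\Bigr).\tag{14}
$$

## 4. Lower bound and proof of Theorem 3

Divide the jobs into consecutive blocks of length $K=\lceil2\lambda\rceil$, alternating between two types. In a block of the first type, the service times are i.i.d. and equal to $1/2$ or $3/2$ with equal probability. In a block of the second type they equal $1$. Shift the pattern by a uniformly random number of jobs modulo $2K$. The resulting sequence is stationary, its marginal law does not depend on $n$, and $\mathbb E[S_j\mid\mathcal F_{j-1}]=1$.

Consider a time $x\in[0.9,1)$ after the first arrival of a block of the second type. At least $\lambda x$ jobs of this block have arrived, and all of them are still present. At least $\lambda(3/2-x)-1$ jobs of the previous block arrived less than $3/2$ time units ago. Each of them is present with probability at least $1/2$. The mean number of jobs present is therefore at least

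$$\lambda(3/4+x/2)-1/2\ge1.08n-1/2 .$$

Such times form a fraction $0.1\lambda/(2K)\ge1/50$ of all time. This proves Theorem 3. $\square$

## 5. The noise term and the explicit constant

In this section we estimate $\eta$ and prove the last assertion of Theorem 1. Define the random signed measure

$$
\Theta_j=\sum_{m\ge1}\bigl(\mathbb P(S_{j+m}\in\cdot\mid\mathcal F_j)-G\bigr).
$$

The corrector of $f_\omega(S_j)$ is $\Theta_j(f_\omega)$, and $\vartheta_j=\int s\,\Theta_j(ds)$.

If $\chi<\infty$, then $\Theta_j$ has a density $\theta_j$ with respect to $G$, and $\mathbb E[(1+S_j)\|\theta_j\|^2_{L^2(G)}]\le\chi^2$. In particular $\|\vartheta_0\|_2\le\chi\sigma$.

Let $b_j=1_{[T_j,T_{j+1})}$, so that $e^{i\omega T_{j+1}}-e^{i\omega T_j}=i\omega\hat b_j$. Apply (4) to $f_\omega(S_j)$ and sum by parts:

$$
\eta=\sum_{j=1}^Ne^{i\omega T_j}D_j(\omega)+e^{i\omega T_1}\Theta_0(f_\omega)-e^{i\omega T_N}\Theta_N(f_\omega)+i\omega\sum_{j<N}\hat b_j\,\Theta_j(f_\omega).
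$$

The first sum is a martingale, because $T_j$ is $\mathcal F_{j-1}$-measurable. Write $m(\omega)=\|f_\omega(S)\|_2+\|\Theta_0(f_\omega)\|_2$. For any weight $w\ge0$,

$$
\Bigl(\mathbb E\int|\eta|^2w\Bigr)^{1/2}\le(N^{1/2}+2)\Bigl(\int m^2w\Bigr)^{1/2}+\Bigl(\mathbb E\int\Bigl|\sum_{j<N}\hat b_j\Theta_j(f_\omega)\Bigr|^2\omega^2w\Bigr)^{1/2}.\tag{15}
$$

**Lemma 3.** *If $\chi<\infty$, then*

$$
\Bigl(\mathbb E\int|\eta|^2w\Bigr)^{1/2}\le(N^{1/2}+2)(1+\chi)\Bigl(\int\|f_\omega(S)\|_2^2\,w\Bigr)^{1/2}+\chi\Bigl(4\pi N\sup_\omega\omega^2w(\omega)\|f_\omega(S)\|_2^2\Bigr)^{1/2}.
$$

*The same bound holds when each $T_j$ is replaced by $A_j$ in the definition of $\eta$.*

*Proof.* We have $m(\omega)\le(1+\chi)\|f_\omega(S)\|_2$. By Cauchy–Schwarz in $L^2(G)$,

$$
\Bigl|\sum_j\hat b_j\Theta_j(f_\omega)\Bigr|^2\le\|f_\omega(S)\|_2^2\int\Bigl|\sum_j\hat b_j(\omega)\theta_j(s)\Bigr|^2G(ds).
$$

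The functions $b_j$ have disjoint supports. By Plancherel's theorem, the last integral, integrated over $\omega$, equals $2\pi\sum_j\Delta_j\|\theta_j\|_{L^2(G)}^2$. By (7), its mean is at most $4\pi\chi^2N$.

We used only that the $T_j$ are predictable and satisfy the first bound in (7). The $A_j$ have both properties. $\square$

*Proof of the last assertion of Theorem 1.* Let $\omega_1=3\sigma^2/(2\gamma)$. Since $1-\cos x\ge x^2/2-|x|^3/6$, we have $\varphi\ge\sigma^2\omega^2/4$ for $|\omega|\le\omega_1$. Plancherel's theorem gives $\int|u_\omega(s)|^2\omega^{-4}\,d\omega=2\pi s^3/3$.

We use (14) for $|\omega|\le\omega_1$ and (13) elsewhere. As $1\le\sigma^4\le\gamma$,

$$
\int\|f_\omega(S)\|_2^2\,w_0\le\frac{16\pi\gamma}{3\sigma^2}+\frac{6\sigma^6}{\gamma}+\frac{8\gamma}3\le26\gamma .
$$

By (13), the supremum in Lemma 3 is at most $2\sigma^2$. Hence

$$\frac1{8\pi}\mathbb E\int|\eta|^2w_0\le4.1\,\gamma(1+\chi)^2N+o(N).$$

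Since $1/2+\sqrt5\,\chi\le0.9(1+\chi)^2$, inequality (12) gives

$$\delta\,\mathbb E\sum_jS_jW_j\le5\gamma(1+\chi)^2N+o(N).$$

Finally, Lemma 2 and $1-\rho\le1/2$ give

$$
n\sup_j\mathbb E W_j\le\frac{10\gamma(1+\chi)^2}{1-\rho}+4\sigma^2(1+2\chi)\le\frac{12\gamma(1+\chi)^2}{1-\rho}.
$$

This is (6) with $C=24\gamma(1+\chi)^2$. $\square$

## 6. Low frequencies and proof of Theorem 1

Without a third moment, $\mathcal E(\mu)$ is too weak to control the noise near $\omega=0$. We obtain a stronger estimate of $\hat\mu$ there by comparison with the infinite-server queue.

We may assume $2<p<3$. Let $a=3-p\in(0,1)$. In this section, $c$ and $C$ denote positive constants that depend only on $p$, $\mathbb E S^p$ and $\chi$.

We may also assume that $S$ is bounded. To see this, replace $S_j$ by $\min(S_j,K)+\mathbb E(S-K)^+$. The mean is unchanged, and the $p$th moment stays bounded as $K\to\infty$. The coefficient $\chi$ grows by at most a factor $\sqrt2$, because the $\chi^2$-distance decreases under maps and under averaging. Each $W_j$ is continuous in the service times, so (6) passes to the limit by Fatou's lemma.

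### 6.1. The delayed work

Let $\omega_0=\sigma^{-2}\le1$. For $|\omega|\le\omega_0$ we have $|\hat g-1|\ge|\omega|/2$. Define

$$
w(\omega)=\begin{cases}|\omega|^{a-4},&|\omega|\le\omega_0,\\ w_0(\omega),&|\omega|>\omega_0.\end{cases}
$$

Let $\nu^0$, $\mu^0$ and $\eta^0$ be defined as $\nu$, $\mu$ and $\eta$, with $A_j$ in place of $T_j$.

By (13) and (14), $\int\|f_\omega(S)\|_2^2\,w\le C$. By (13) and $\varphi\le\sigma^2\omega^2/2$, also $\sup_\omega\omega^2w\|f_\omega(S)\|_2^2\le C$. Lemma 3 therefore gives

$$
\mathbb E\int\bigl(|\eta|^2+|\eta^0|^2\bigr)w\le CN.\tag{16}
$$

Moreover, $|\operatorname{Cov}(S_0,S_m)|$ is at most $\sigma^2$ times the $m$th term of the series for $\chi$. So for deterministic $c_j$,

$$
\mathbb E\Bigl|\sum_jc_j(S_j-1)\Bigr|^2\le C\sum_j|c_j|^2 .\tag{17}
$$

Let $V^0(t)$ and $Z^0(t)$ be the workload and the number of jobs in the infinite-server queue with the same input. Let $Z(t)\le n$ be the number of busy servers in the original queue. The *delayed work* $y=V-V^0$ is nonnegative and satisfies

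$$y'=Z^0-Z,\qquad \int y(t)\,dt=\sum_jS_jW_j .$$

Set

$$
\mathcal D=\int(|\omega|\wedge1)^{2-a}|\hat y|^2\,d\omega .
$$

**Lemma 4.** $\ \mathbb E\,\mathcal D\le C\bigl(N+\delta\,\mathbb E\sum_jS_jW_j\bigr)+o(N).$

*Proof.* Work leaves at rate at most $n$. So for $u>0$,

$$
y(t)-y(t+u)\le nu-\nu^0(t,t+u]+V^0(t+u)-V^0(t).
$$

Multiply by $y(t)\kappa(u)\ge0$, where $\kappa(u)=u^{-p}1_{\{u\ge1\}}$, and integrate over $t$ and $u$. We have

$$
\int\kappa(u)(1-\cos\omega u)\,du\ge c(|\omega|\wedge1)^{2-a},\qquad
\Bigl|\int\kappa(u)(e^{i\omega u}-1)\,du\Bigr|\le C(|\omega|\wedge1).
$$

Plancherel's theorem and Cauchy–Schwarz then give $c\mathcal D\le\mathcal T+C\mathcal D^{1/2}\mathcal V^{1/2}$, where

$$
\mathcal T=\iint\kappa(u)y(t)\bigl(nu-\nu^0(t,t+u]\bigr)\,dt\,du,\qquad
\mathcal V=\int(|\omega|\wedge1)^a|\hat V^0|^2\,d\omega .
$$

Thus $c\mathcal D/2\le\mathcal T+C\mathcal V$, and it remains to bound $\mathbb E\mathcal V$ and $\mathbb E\mathcal T$.

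*Bound on $\mathcal V$.* Let $r_+=r1_{[0,\infty)}$. Then

$$\hat V^0=\hat r_+\hat\mu^0+\lambda\hat r_+\hat1_{[0,H]}-\eta^0/\omega^2 .$$

The last term contributes at most $CN$ to $\mathbb E\mathcal V$, by (16). The middle term contributes $O(H^{1-a})=o(N)$, because $|\hat r_+|\le\sigma^2/2$ and $|\hat1_{[0,H]}|\le\min(H,2/|\omega|)$.

The first term is the transform of $r_+*\mu^0$. This function is the sum of $\sum_j(S_j-1)r_+(t-A_j)$ and a Riemann-sum error. The error is at most $2$ on $[0,H]$, and at most $r(t-H)$ for $t>H$. By (17), $\mathbb E\int(r_+*\mu^0)^2\le CN$. Hence $\mathbb E\mathcal V\le CN+o(N)$.

*Bound on $\mathcal T$.* Let $k(x)=\int_x^\infty\kappa$ and $k_0=\int_0^\infty k=1/(p-2)$. Let $F(s)=\int_0^sy(t)k(s-t)\,dt$. Then

$$
\mathcal T=nk_0\int y-\sum_jF(A_j)-\sum_j(S_j-1)F(A_j),\qquad \int_0^\infty F=k_0\int y,
$$

and $F'(s)=\int_0^s(Z^0-Z)(t)\,k(s-t)\,dt\ge-nk_0$. The lower bound on $F'$ gives $\lambda\int_0^{A_N}F\le\sum_jF(A_j)+2k_0N$. Therefore

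$$
\mathcal T\le k_0\,\delta\int y+2k_0N+\lambda\int_{A_N}^\infty F-\sum_j(S_j-1)F(A_j).\tag{18}
$$

Consider the last sum in (18). Minkowski's inequality gives

$$\|Z^0(t)\|_2\le1+\lambda\int_0^\infty\mathbb P(S>x)^{1/2}\,dx\le Cn .$$

So $\|F(A_{j+1})-F(A_j)\|_2\le Cnd\le C$. Also, $F(A_j)$ is $\mathcal F_{j-1}$-measurable and $F\le k_0V^*$. By (5) and (9), the mean of this sum is at most $CN+o(N)$ in absolute value.

Next consider the remaining integral in (18). Let $K$ be an upper bound for $S$. By (8) and Lemma 1, $\mathbb E y(t)$ is bounded uniformly in $t$ and $N$. Since $\int_x^\infty k\to0$ as $x\to\infty$, the values of $y$ on $[0,A_N]$ contribute $o(N)$ to $\lambda\,\mathbb E\int_{A_N}^\infty F$.

The system is empty by time $A_N+V^*/n+K$. So the values of $y$ after $A_N$ contribute at most $k_0\,\mathbb E[V^{*2}+nKV^*]$. By (9), this is at most $CN+o(N)$. $\square$

### 6.2. Proof of Theorem 1

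Transforming $y'=Z^0-Z$ gives

$$
\omega^2\hat y=\sum_j(e^{i\omega A_j}-e^{i\omega T_j})(e^{i\omega S_j}-1)=\eta^0-\eta+(\hat g-1)(\hat\mu^0-\hat\mu).
$$

Hence, for $|\omega|\le\omega_0$,

$$
|\hat\mu|\le|\hat\mu^0|+\frac{2(|\eta|+|\eta^0|)}{|\omega|}+2|\omega||\hat y| .
$$

On this range $|\omega|d\le2$, so summing the geometric series shows that $|\sum_je^{i\omega A_j}-\lambda\hat1_{[0,H]}|\le C$. By (17), $\mathbb E|\hat\mu^0|^2\le CN$.

Let $\mathcal L=\int_{|\omega|\le\omega_0}|\omega|^{-a}|\hat\mu|^2\,d\omega$. Since $|\omega|^{-a-2}\le w(\omega)$ on this range, (16) and Lemma 4 give

$$
\mathbb E\mathcal L\le C\Bigl(N+\delta\,\mathbb E\sum_jS_jW_j\Bigr)+o(N).\tag{19}
$$

We now return to (11). For $|\omega|>\omega_0$ we complete the square as in (12). For $|\omega|\le\omega_0$ and $\varepsilon\in(0,1)$ we use

$$\frac{|\eta||\hat\mu|}{\omega^2}\le\varepsilon|\omega|^{-a}|\hat\mu|^2+\frac{|\eta|^2w}{4\varepsilon}.$$

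Proposition 1 and (16) then yield

$$
\delta\,\mathbb E\sum_jS_jW_j\le\frac{CN}\varepsilon+\varepsilon\,\mathbb E\mathcal L+o(N).
$$

Insert (19), and choose $\varepsilon$ small enough to absorb the resulting multiple of the left-hand side, which is finite. This gives $\delta\,\mathbb E\sum_jS_jW_j\le CN+o(N)$. Lemma 2 now gives (6). $\square$

## 7. Singular dependence and proof of Theorem 2

In this section constants may depend on the law of $\{S_j\}$, but not on $n$, $\rho$ or $N$. By (12) and Lemma 2, it suffices to show that $\vartheta_0\in L^2$ and that $\mathbb E\int|\eta|^2w_0\le CN$.

For integers $\ell\ge0$, let $I_\ell=[\ell,\ell+1)$. The variable $|P_m-G|(I_\ell)$ is at most $2$, and its mean is at most $2\min(\beta_m,\mathbb P(S\ge\ell))$. By Hölder's inequality,

$$
\bigl\|(1+S_0)^{1/2}|P_m-G|(I_\ell)\bigr\|_2\le C\min\bigl(m^{-b},(1+\ell)^{-p}\bigr)^{(p-1)/(2p)} .
$$

Our assumption says that $(p-1)/(2p)>1/b+3/p$. Summing over $m$ and $\ell$, we see that the series for $\Theta_j$ converges, and that

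$$
\sum_{\ell\ge0}(1+\ell)^2\,\bigl\|(1+S_0)^{1/2}|\Theta_0|(I_\ell)\bigr\|_2<\infty .\tag{20}
$$

In particular $\vartheta_0\in L^2$.

In the first case of the theorem, let $\bar\omega=|\omega|\wedge1$. In the second case, take $h$ maximal and let $\bar\omega$ be the distance from $\omega$ to $(2\pi/h)\mathbb Z$. In both cases,

$$\varphi\ge c\bar\omega^2,\qquad |f_\omega(s)|\le C\bar\omega^2(1+s)^2\quad\text{on the support of }G .$$

By (20), $m(\omega)\le C\bar\omega^2$. So $\int m^2w_0\le C\int\bar\omega^2\omega^{-2}\,d\omega<\infty$, which bounds the first term of (15).

For the second term, recall that $\Theta_j$ has total mass zero. Thus $\Theta_j(f_\omega)=\hat\Theta_j-\vartheta_j(\hat g-1)$, and $|\hat g-1|^2\le2\varphi$ by (13). We treat $\hat\Theta_j$ in the two cases separately.

- In the first case, $1/\varphi\le C(1+\omega^{-2})$, and $\hat\Theta_j/(i\omega)$ is the transform of $\Theta_j((x,\infty))1_{\{x\ge0\}}\,dx$.
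- In the second case, $1/\varphi\le C|e^{i\omega h}-1|^{-2}$, and $\hat\Theta_j/(e^{i\omega h}-1)$ is the transform of $\sum_{l\ge0}\Theta_j((lh,\infty))\delta_{lh}$.

By Plancherel's theorem, it remains to bound $\mathbb E\|\sum_j\zeta_j*b_j\|^2_{L^2(\mathbb R)}$, where $\zeta_j$ is $\vartheta_j\delta_0$, $\Theta_j$, or one of these two tail measures. For each choice, (20) gives

$$
z:=\sum_\ell\bigl\|(1+S_0)^{1/2}|\zeta_0|(I_\ell)\bigr\|_2<\infty .
$$

Let $\zeta_{j,\ell}$ be the restriction of $\zeta_j$ to $I_\ell$, and let $c_{jk}=\sup_{|x|<1}\int b_j(t)b_k(t-x)\,dt$. The matrix $(c_{jk})$ is symmetric, and

$$|\langle\zeta_{j,\ell}*b_j,\ \zeta_{k,\ell}*b_k\rangle|\le c_{jk}\,|\zeta_j|(I_\ell)\,|\zeta_k|(I_\ell).$$

The $b_k$ have disjoint supports, so $\sum_kc_{jk}\le\Delta_j+2\le4(1+S_j)$. Schur's test gives

$$
\Bigl\|\sum_j\zeta_{j,\ell}*b_j\Bigr\|_{L^2(\mathbb R)}^2\le4\sum_j(1+S_j)\,|\zeta_j|(I_\ell)^2 .
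$$

Taking expectations and using the triangle inequality over $\ell$, we obtain $\mathbb E\|\sum_j\zeta_j*b_j\|^2_{L^2(\mathbb R)}\le4z^2N$. This completes the proof. $\square$

## 8. Conclusion

We have shown that the $(1-\rho)^{-1}$ scaling of the mean queue length, uniformly in the number of servers, holds for mixing service times. It does not rely on the renewal structure behind the earlier proofs. Theorem 3 shows that control of the autocorrelations is not enough.

Several questions remain open for dependent input. We have not identified the best constant, and the reduction to deterministic arrivals gives it away in any case. We have not obtained bounds on higher moments, or large deviation estimates of the kind known for i.i.d. input [6, 14]. We also do not know whether Theorem 1 holds with $p=2$, or whether the condition on $G$ in Theorem 2 can be dropped.

## Appendix

### A.1. Proof of Lemma 1

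Sum the inequality $Y_{j+1}^2\le Y_j^2+2Y_jX_j+X_j^2$ over $j\le N$. Apply (5) with $F_j=Y_j$, and use $|Y_{j+1}-Y_j|\le|X_j|$. This gives

$$
2m\sum_{j=1}^N\mathbb E Y_j+\mathbb E\bigl[Y_{N+1}^2+2\vartheta_NY_{N+1}\bigr]\le N\bigl(\|X_0\|_2^2+2\|\vartheta_0\|_2\|X_0\|_2\bigr).
$$

The second expectation is at least $-\|\vartheta_0\|_2^2$. By stationarity, $\mathbb E Y_j$ is nondecreasing in $j$. Dividing by $N$ and letting $N\to\infty$ proves the lemma. $\square$

### A.2. Proof of Lemma 2

Let $Y_1=0$ and $Y_{j+1}=(Y_j+1/2-S_j)^+$. By Lemma 1, $\mathbb E Y_j\le\sigma^2+2\sigma\|\vartheta_0\|_2$.

Fix $K>0$ and let $\tilde W_j=W_j\wedge K$. By (7), $\tilde W_j-\tilde W_{j+1}\le d$. Since $1/2-S_j\le Y_{j+1}-Y_j$, summation by parts gives

$$
\sum_{j=1}^N\Bigl(\frac12-S_j\Bigr)\tilde W_j\le\sum_{j=1}^N(Y_{j+1}-Y_j)\tilde W_j\le KY_{N+1}+d\sum_{j=1}^NY_j .
$$

Take expectations, divide by $N$, and let $N\to\infty$, using that $\mathbb E\tilde W_j$ is nondecreasing in $j$. Then let $K\to\infty$ and use $d\le2/n$. $\square$
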